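\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trcl}{trcl}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\PFAfin}{\mathsf{PFA}^{\mathrm{fin}}(\omega_1)}
\newcommand{\MAs}{\mathsf{MA}^{1.5}_\lambda(\mathrm{stratified})}
\newcommand{\Measuring}{\mathsf{Measuring}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\restr}{\upharpoonright}

\title[Generalized Martin's Axiom over any ground model]{A generalization of Martin's Axiom over an arbitrary ground model}
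\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
$\MA^{1.5}_\lambda$ is a strengthening of $\MA_\lambda$, due to Asper\'o and Mota, which implies strong failures of Club Guessing. They forced it over models of $\CH$. We show that it can be forced over every model of $\ZFC$ by a proper partial order with the $\aleph_2$-chain condition. The construction is a finite-support iteration whose side conditions are traces of countable models, related to each other only by bounds on order types. We deduce that $\MA^{1.5}_\lambda$ is consistent with Moore's principles $\mho_n$, which settles a question left open by Asper\'o and Mota. In contrast, there is a model over which neither $\Measuring$ nor the forcing axiom for proper posets of size $\aleph_1$ can be forced while preserving $\omega_2$ and the stationary subsets of $\omega_1$.
\end{abstract}

\maketitle

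\section{Introduction}

For every cardinal $\lambda$, every model of $\ZFC$ has a c.c.c.\ extension satisfying $\MA_\lambda$ (\cite{ST}). In \cite{AM1} and \cite{AM2}, Asper\'o and Mota obtained cardinal-preserving extensions with a large continuum satisfying stronger forcing axioms. Their iterations use symmetric systems of models as side conditions. They need $\CH$ in the ground model, in order to find isomorphic models when proving the chain condition. The purpose of this paper is to remove that hypothesis, and to use the resulting freedom in the choice of ground model to answer a question from \cite{AM1}.

We keep from \cite{AM1} the basic scheme of a finite-support iteration in which each model in the side condition requires genericity at those coordinates it contains, up to some stage. The differences are these.
\begin{itemize}
\item No isomorphisms or membership relations between the models are required. We only ask that the order types of a lower model be bounded below the height of a higher one.
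\item At limit stages of the proof of properness, the lower models are avoided rather than copied.
\item The chain condition is derived from genericity for two models at once, with no $\Delta$-system argument.
\end{itemize}
Bounds on order types were used by Asper\'o \cite{A} to add many Baumgartner clubs by a product-like forcing, and they appear in the stratified families of Asper\'o and Tananimit \cite{AT}. The argument with two models is the one showing that the posets considered in \cite{AM2} have the $\aleph_2$-c.c.

When $N\cap\omega_1$ is a countable ordinal, we call it the \emph{height} of $N$ and write $\delta_N$ for it. All our posets have a greatest element. A condition $q$ in a poset $Q$ is \emph{$N$-generic} if $A\cap N$ is predense below $q$ for every maximal antichain $A$ of $Q$ with $A\in N$. A family $\cN$ of countable sets, each having a height, is \emph{stratified} if $\ot(K\cap\omega_2)<\delta_N$ for all $K$, $N\in\cN$ with $\delta_K<\delta_N$.

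\begin{definition}[\cite{AM2}, \cite{AT}]\label{class}
A poset $Q$ has the \emph{$\aleph_{1.5}$-c.c.}\ if for every large enough regular $\theta$ there is a club $E\subseteq[H(\theta)]^{\aleph_0}$ such that every finite $\cN\subseteq E$ has the following property.
\begin{itemize}
\item[$(\dagger)$] If $p\in Q$ belongs to some member of $\cN$ of least height, then $p$ has an extension which is $N$-generic for all $N\in\cN$.
\end{itemize}
We let $\Gamma$ be the class of posets obtained by asking for $(\dagger)$ only when $\cN$ is stratified. The forcing axioms for these two classes, for families of $\lambda$ dense sets, are called $\MA^{1.5}_\lambda$ and $\MAs$.
\end{definition}

Clearly $\MAs$ implies $\MA^{1.5}_\lambda$, which implies $\MA_\lambda$. A poset is \emph{finitely proper} if, given finitely many countable elementary submodels of a large $H(\theta)$ containing it, each condition lying in all of them has an extension generic for all of them. A finitely proper poset on $\omega_1$ has the $\aleph_{1.5}$-c.c. So $\MA^{1.5}_{\aleph_1}$ implies $\PFAfin$, the forcing axiom for finitely proper posets of size $\aleph_1$ studied in \cite{AM1}.

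We prove the following in $\ZFC$.

\begin{theorem}\label{mainthm}
Let $\kappa$ be an uncountable regular cardinal such that $\mu^{\aleph_1}<\kappa$ for all $\mu<\kappa$. Then some forcing notion $\cP$ satisfies (1)--(3).
\begin{enumerate}
\item $\cP$ is proper.
\item $\cP$ has the $\aleph_2$-chain condition.
\item In every generic extension by $\cP$,
\begin{enumerate}
\item $2^{\aleph_0}=2^{\aleph_1}=\kappa$, and
\item $\MAs$ holds for every $\lambda$ such that $\kappa^\lambda=\kappa$ in the ground model.
\end{enumerate}
\end{enumerate}
\end{theorem}

The hypothesis excludes some values of $\kappa$, for instance $\omega_2$, that are available in \cite{AM1} under $\CH$. Its advantage is that it always holds for $\kappa=(2^\lambda)^+$ with $\lambda\geq\omega_1$, and in that case $\kappa^\lambda=\kappa$.

\begin{corollary}\label{anymodel}
For every cardinal $\lambda$, there is a proper forcing notion with the $\aleph_2$-c.c.\ which forces $\MAs$.
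\end{corollary}

Our application concerns the following weak forms of Club Guessing, due to Moore (see \cite{AM1}).

\begin{definition}
For $2\leq n<\omega$, $\mho_n$ asserts that there are continuous functions $f_\delta:\delta\to n$, for $\delta\in\Lim(\omega_1)$, such that every club $C\subseteq\omega_1$ has a limit point $\delta$ for which $f_\delta^{-1}(j)\cap C$ is unbounded in $\delta$ for all $j<n$.
\end{definition}

Asper\'o and Mota showed that $\PFAfin$ refutes both Weak Club Guessing and the related principle $\mho$, which has $\omega$ colours. They also noted that $\lnot\mho_2$ follows from $\PFA(\omega_1)$, the forcing axiom for all proper posets of size $\aleph_1$. They left open whether $\PFAfin$ refutes any $\mho_n$ (\cite[Section 1]{AM1}), and we know of no later answer. For other separation results on weak forms of Club Guessing, see \cite{AM3}. We answer the question by preparing a ground model in which these principles are hard to destroy.

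\begin{theorem}\label{secondthm} ($\diamondsuit$)
There is a cardinal-preserving generic extension $U$ such that $\mho_n$ holds, for all $n\geq 2$, in every extension of $U$ which preserves $\omega_2$ and the stationary subsets of $\omega_1$.
\end{theorem}

Applying Corollary \ref{anymodel} in $U$ gives the answer.

\begin{corollary}\label{separation}
If $\ZFC$ is consistent, then $\MAs$, for arbitrarily large $\lambda$, is consistent with $\mho_n$ holding for all $n\geq2$. In particular, $\PFAfin$ implies no $\lnot\mho_n$, and it does not imply $\PFA(\omega_1)$.
\end{corollary}

Theorem \ref{secondthm} also limits possible extensions of Corollary \ref{anymodel}. Moore's principle $\Measuring$ asks, given closed sets $C_\delta\subseteq\delta$ for $\delta<\omega_1$, for a club $C$ such that at each $\delta\in C$ some tail of $C\cap\delta$ lies inside $C_\delta$ or outside it. This clearly refutes $\mho_2$. So neither $\Measuring$ nor $\PFA(\omega_1)$ can be forced over $U$ by a proper forcing with the $\aleph_2$-c.c. The constructions for these statements in \cite{AM4} and \cite{AG} are carried out over models of $\CH$, and we see that some hypothesis on the ground model is unavoidable there.

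We refer to \cite{JECH} and \cite{KUNEN} for background on forcing and for unexplained notation.

\section{The construction}\label{construction}

It is convenient to describe $\Gamma$ without mentioning $H(\theta)$. For a poset $Q$, let
$$X(Q)=\omega_2\cup Q\cup\{A\,:\,A\text{ is a maximal antichain of }Q\}.$$
Given $h:X(Q)^{<\omega}\to X(Q)$, call $N$ \emph{$h$-closed} if $N$ is countable, $N\cap\omega_1\in\omega_1$, and $N\cap X(Q)$ is closed under $h$. We call $h$ a \emph{witness for $Q$} if $(\dagger)$ holds for every finite stratified family of $h$-closed sets.

\begin{lemma}\label{witness}
A poset is in $\Gamma$ if and only if it has a witness. Every poset in $\Gamma$ has the $\aleph_2$-c.c.
\end{lemma}

\begin{proof}
Both $(\dagger)$ and being stratified depend only on the sets $N\cap X(Q)$. So the first assertion follows from the usual facts on projecting and lifting clubs of countable sets, together with the fact that every club in $[X(Q)]^{\aleph_0}$ contains all countable sets closed under some function.

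Suppose that $h$ is a witness for $Q$ and that $A$ is a maximal antichain of size at least $\aleph_2$. For each $p\in A$ take an $h$-closed $N_p$ with $p$, $A\in N_p$. There are $p$, $p'\in A$ with $\delta_{N_p}=\delta_{N_{p'}}$ and $p\notin N_{p'}$. By $(\dagger)$, $p$ has an $N_{p'}$-generic extension. But $p$ is incompatible with all members of $A\cap N_{p'}$.
\end{proof}

We say that $N$ is a \emph{model for $x$} if $x\in N$ and $N$ is a countable elementary submodel of $H(\theta)$ for some regular $\theta>2^{|\trcl(x)|+\aleph_2}$.

\subsection{Defining the iteration}

We define preorders $\cP_\beta$ by recursion on $\beta$. Once $\cP_\alpha$ is defined, we choose $\dot Q_\alpha$, $\dot h_\alpha$ and $X_\alpha$ as follows.
\begin{itemize}
\item $\cP_\alpha$ forces that $\dot Q_\alpha$ is a poset on a set of ordinals, with greatest element $0$, and that $\dot h_\alpha$ is a witness for it.
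\item $X_\alpha$ is a set of $\cP_\alpha$-names for members of $X(\dot Q_\alpha)$, and every $\cP_\alpha$-name for a member of $X(\dot Q_\alpha)$ is forced to equal some name in $X_\alpha$.
\end{itemize}
These choices are otherwise arbitrary until Subsection \ref{axiom}.

Suppose that
$$J_\beta=((\cP_\alpha,\dot Q_\alpha,\dot h_\alpha,X_\alpha)\,:\,\alpha<\beta)$$
has been defined. The \emph{trace} of a set $N$ up to $\beta$ is the function
$$\tr_\beta(N)=(N\cap X_\alpha\,:\,\alpha\in N\cap\beta).$$

\begin{definition}\label{promise}
A \emph{$\beta$-promise} is a triple $(\delta,\epsilon,u)$ such that
\begin{enumerate}
\item $\delta<\epsilon<\omega_1$,
\item $u$ is a function with $\dom(u)\subseteq\beta$ and $\ot(\dom(u))<\epsilon$, and
\item for each $\alpha\in\dom(u)$ there is a model $N$ for $J_{\alpha+1}$ with $\delta_N=\delta$, $\ot(N\cap\omega_2)<\epsilon$, and $u\restr(\alpha+1)=\tr_{\alpha+1}(N)$.
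\end{enumerate}
We call $\delta$ the \emph{height}, and $\dom(u)$ the \emph{domain}, of the promise.
\end{definition}

If $N$ is a model for $J_\beta$, then it is a model for $J_{\alpha+1}$ whenever $\alpha\in N\cap\beta$. Hence $(\delta_N,\epsilon,\tr_\beta(N))$ is a $\beta$-promise for all large enough $\epsilon<\omega_1$. A $\beta$-promise of this form is a \emph{$\beta$-promise of $N$}.

For a set $\Delta$ of promises, let
$$\Delta|_\alpha=\{(\delta,\epsilon,u\restr\alpha)\,:\,(\delta,\epsilon,u)\in\Delta\}.$$
Note that restriction keeps all the pairs $(\delta,\epsilon)$, even when $\alpha=0$. We say that $\Delta$ \emph{covers} a promise $(\delta,\epsilon,u)$ if $(\delta,\epsilon,u')\in\Delta$ for some $u'\supseteq u$. It covers a set of promises if it covers each member.

If $Y\subseteq X_\alpha$ and $G$ is $\cP_\alpha$-generic, let $Y[G]=\{\tau^G:\tau\in Y\}$. By the choice of $X_\alpha$ and elementarity, every model $N$ for $J_{\alpha+1}$ satisfies
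\begin{equation}\label{traceeq}
(N\cap X_\alpha)[G]=N[G]\cap X(\dot Q_\alpha^G).
\end{equation}
Writing $\dot G_\alpha$ for the name of the generic filter, we let $\dot\cN^\Delta_\alpha$ be a $\cP_\alpha$-name for
$$\{u(\alpha)[\dot G_\alpha]\,:\,(\delta,\epsilon,u)\in\Delta,\ \alpha\in\dom(u)\}.$$

The conditions in $\cP_\beta$ are the pairs $p=(F_p,\Delta_p)$ satisfying (C1)--(C3).
\begin{enumerate}
\item[(C1)] $F_p$ is a finite function into the ordinals with $\dom(F_p)\subseteq\beta$.
\item[(C2)] $\Delta_p$ is a finite set of $\beta$-promises. If $(\delta,\epsilon,u)$, $(\delta',\epsilon',u')\in\Delta_p$ and $\delta<\delta'$, then $\epsilon<\delta'$.
\item[(C3)] For every $\alpha\in\dom(F_p)$, the pair $p|_\alpha=(F_p\restr\alpha,\Delta_p|_\alpha)$ is in $\cP_\alpha$. It forces that $F_p(\alpha)\in\dot Q_\alpha$ and that $F_p(\alpha)$ is generic for every member of $\dot\cN^{\Delta_p}_\alpha$.
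\end{enumerate}
We put $q\leq p$ if
\begin{itemize}
\item $\Delta_q$ covers $\Delta_p$,
\item $\dom(F_p)\subseteq\dom(F_q)$, and
\item $q|_\alpha$ forces $F_q(\alpha)\leq_{\dot Q_\alpha}F_p(\alpha)$ for each $\alpha\in\dom(F_p)$.
\end{itemize}

\section{Proving Theorem \ref{mainthm}}

Let $\alpha\leq\beta$. The definitions show that $\cP_\alpha$ is a suborder of $\cP_\beta$, that $p\mapsto p|_\alpha$ is an order-preserving map from $\cP_\beta$ to $\cP_\alpha$, and that $p\leq p|_\alpha$.

\begin{lemma}\label{glue}
Let $\alpha\leq\beta$ and $r\in\cP_\alpha$.
\begin{enumerate}
\item If $p\in\cP_\beta$ and $r\leq p|_\alpha$, then
$$r\wedge p=(F_r\cup(F_p\restr[\alpha,\beta)),\ \Delta_r\cup\Delta_p)$$
is a common extension of $r$ and $p$ in $\cP_\beta$. Hence $\cP_\alpha$ is a complete suborder of $\cP_\beta$.
\item Suppose that $\alpha<\beta$, that $\Sigma$ is a finite set of $\beta$-promises, and that $\Delta_r$ covers $\Sigma|_\alpha$. If $r$ forces that the ordinal $y$ is in $\dot Q_\alpha$ and is generic for all members of $\dot\cN^\Sigma_\alpha$, then
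$$(F_r\cup\{(\alpha,y)\},\ \Delta_r\cup\Sigma)$$
is an extension of $r$ in $\cP_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), clause (C2) holds because each pair $(\delta,\epsilon)$ occurring in $\Delta_p$ occurs in $\Delta_r$. At a coordinate $\xi<\alpha$, every set $u(\xi)$ coming from $\Delta_p$ also comes from $\Delta_r$. At a coordinate $\xi\geq\alpha$, none comes from $\Delta_r$. It follows by induction on $\gamma\leq\beta$ that $(r\wedge p)|_\gamma$ is a condition extending $r|_\gamma$ and $p|_\gamma$.

In (2), clause (C2) holds for the same reason. The restriction of the displayed pair to $\alpha$ is $r\wedge(\emptyset,\Sigma|_\alpha)$, which is an extension of $r$. Clause (C3) at $\alpha$ is the hypothesis on $y$.
\end{proof}

\subsection{Properness and the chain condition}

Call $\beta$ \emph{good} if the following statements hold.
\begin{enumerate}
\item[(G1)] If $N$ is a model for $(J_\beta,\cP_\beta)$, $p\in\cP_\beta$, and $\Delta_p$ covers a $\beta$-promise of $N$, then $p$ is $N$-generic.
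\item[(G2)] $\cP_\beta$ is proper and has the $\aleph_2$-c.c.
\end{enumerate}
We will show by induction that every $\beta$ is good. The next three lemmas prepare the induction step.

\begin{lemma}\label{family}
Suppose that $\alpha<\beta$ is good, $\Sigma$ is a finite set of $\beta$-promises, $r\in\cP_\alpha$, and $\Delta_r$ covers $\Sigma|_\alpha$. Then $r$ forces that $\dot\cN^\Sigma_\alpha$ is a stratified family of $\dot h_\alpha$-closed sets, and that a promise of height $\delta$ contributes a set of height $\delta$.
\end{lemma}

\begin{proof}
Let $(\delta,\epsilon,u)\in\Sigma$ with $\alpha\in\dom(u)$, and take $N$ as in Definition \ref{promise}(3). Then $N$ is a model for $(J_\alpha,\cP_\alpha)$ and $(\delta,\epsilon,u\restr\alpha)$ is an $\alpha$-promise of $N$. So $r$ is $N$-generic by (G1). If $G$ is generic and $r\in G$, then $N[G]\cap\Ord=N\cap\Ord$ and $\dot h_\alpha^G\in N[G]$. By (G2), $\omega_1$ and $\omega_2$ are preserved. Now \eqref{traceeq} shows that $u(\alpha)[G]$ is $\dot h^G_\alpha$-closed, has height $\delta$, and meets $\omega_2$ in a set of order type less than $\epsilon$. The family is therefore stratified, by (C2) for $r$.
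\end{proof}

\begin{lemma}\label{addcoord}
If $\alpha<\beta$ is good, then the conditions $p\in\cP_\beta$ with $\alpha\in\dom(F_p)$ are dense. Moreover, $\cP_\beta$ adds a filter on $\dot Q_\alpha$ which is generic over $V[\dot G_\alpha]$.
\end{lemma}

\begin{proof}
Suppose $\alpha\notin\dom(F_p)$. By Lemma \ref{family} and $(\dagger)$, applied to the condition $0$, there are $r\leq p|_\alpha$ in $\cP_\alpha$ and an ordinal $y$ such that $r$ forces that $y\in\dot Q_\alpha$ is generic for all members of $\dot\cN^{\Delta_p}_\alpha$. Lemma \ref{glue}(2) gives $q\leq p|_{\alpha+1}$ in $\cP_{\alpha+1}$ with $F_q(\alpha)=y$. Then $q\wedge p$ has $\alpha$ in the domain of its first coordinate.

Extensions of generic conditions are generic. So the same two steps let us strengthen the value at $\alpha$ into any dense subset of $\dot Q_\alpha$ given by a $\cP_\alpha$-name. Hence the values $F_p(\alpha)$, for $p$ in the generic filter, generate the required filter.
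\end{proof}

\begin{lemma}\label{extension}
Suppose that all $\alpha<\beta$ are good. Let $\sigma\leq\beta$, let $p\in\cP_\beta$, let $\Sigma$ be a finite set of $\beta$-promises, and let $N$ be a model for $J_\beta$. Assume that
\begin{enumerate}
\item $\Delta_p$ covers $\Sigma|_\sigma$,
\item $\Sigma$ covers a $\beta$-promise of $N$,
\item $F_p\restr[\sigma,\beta)\in N$, and
\item every promise in $\Sigma$ of height less than $\delta_N$ has domain disjoint from $\dom(F_p)\setminus\sigma$.
\end{enumerate}
Then there is $q\leq p$ in $\cP_\beta$ such that $\Delta_q$ covers $\Sigma$.
\end{lemma}

\begin{proof}
List $\dom(F_p)\setminus\sigma$ as $\alpha_0<\dots<\alpha_{k-1}$. Put $\alpha_k=\beta$ and $\Sigma^+=\Delta_p\cup\Sigma$. By (1), $\Sigma^+$ satisfies (C2). For $i\leq k$ we find $q_i\leq p|_{\alpha_i}$ in $\cP_{\alpha_i}$ such that $\Delta_{q_i}$ covers $\Sigma^+|_{\alpha_i}$. We will then take $q=q_k$.

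Using (1), let $q_0=(p|_\sigma)\wedge(\emptyset,\Sigma^+|_{\alpha_0})$. Suppose that $i<k$ and that $q_i$ is given, and write $\alpha=\alpha_i$. By Lemma \ref{family}, $q_i$ forces that $\dot\cN^\Sigma_\alpha$ is a stratified family of $\dot h_\alpha$-closed sets. Since $\alpha\in N$, (2) implies that $(N\cap X_\alpha)[\dot G_\alpha]$ is in this family. It has least height there by (4), and it contains $F_p(\alpha)$ by (3) and \eqref{traceeq}.

By $(\dagger)$, there are $r\leq q_i$ in $\cP_\alpha$ and an ordinal $y$ such that $r$ forces that $y$ extends $F_p(\alpha)$ and is generic for all members of $\dot\cN^\Sigma_\alpha$. As it extends $F_p(\alpha)$, $y$ is also forced to be generic for all members of $\dot\cN^{\Delta_p}_\alpha$. We obtain $q_{i+1}$ by applying Lemma \ref{glue}(2) to $r$, $y$ and $\Sigma^+|_{\alpha_{i+1}}$.
\end{proof}

The next lemma is an iteration theorem for $\Gamma$. It involves no cardinal arithmetic and no restriction on the length of the iteration.

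\begin{lemma}\label{good}
Every $\beta$ is good.
\end{lemma}

\begin{proof}
Assume that all $\alpha<\beta$ are good. We begin with (G1). Let $N$ be a model for $(J_\beta,\cP_\beta)$ and let $D\in N$ be a dense open subset of $\cP_\beta$. Covering a promise of $N$ passes to extensions. So it is enough to take $p\in D$ such that $\Delta_p$ covers a $\beta$-promise of $N$, and to find $p'\in D\cap N$ compatible with $p$.

Suppose first that $\beta=0$. All promises then have the form $(\delta,\epsilon,\emptyset)$. By (C2), the members of $\Delta_p$ of height less than $\delta_N$ lie in $N$. Choose $p'\in D\cap N$ extending $(\emptyset,\Delta_p\cap N)$. Every $\epsilon$ occurring in $\Delta_{p'}$ is below $\delta_N$. Hence $\Delta_p\cup\Delta_{p'}$ satisfies (C2), and $p$ and $p'$ are compatible.

Suppose next that $\beta=\alpha+1$, so that $\alpha\in N$. By Lemma \ref{addcoord} we may assume $\alpha\in\dom(F_p)$. Let $G$ be $\cP_\alpha$-generic with $p|_\alpha\in G$, and put $Q=\dot Q_\alpha^G$. By (G1) at $\alpha$, $N[G]\cap V=N$. By (C3) and \eqref{traceeq}, $F_p(\alpha)$ is $N[G]$-generic. The set
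$$B=\{F_s(\alpha)\,:\,s\in D,\ \alpha\in\dom(F_s),\ s|_\alpha\in G\}$$
is in $N[G]$ and contains $F_p(\alpha)$. Choose a maximal antichain $A\in N[G]$ of $Q$ each of whose members either extends an element of $B$ or is incompatible with all of them. Some $a\in A\cap N[G]$ is compatible with $F_p(\alpha)$, and so $a$ is of the first kind. By elementarity, $a\leq F_{p'}(\alpha)$ for some $p'\in D\cap N$ with $p'|_\alpha\in G$.

Let $y$ be a common extension of $F_p(\alpha)$ and $F_{p'}(\alpha)$. Let $r\in G$ force this and extend both $p|_\alpha$ and $p'|_\alpha$. Lemma \ref{glue}(2), with $\Sigma=\Delta_p\cup\Delta_{p'}$, gives a common extension of $p$ and $p'$.

Suppose finally that $\beta$ is a nonzero limit ordinal. Let $\bar\beta=\sup(N\cap\beta)$, and choose $\sigma\in N\cap\beta$ with $\dom(F_p)\cap\bar\beta\subseteq\sigma$. Put
$$Z=\bigcup\{\dom(u)\,:\,(\delta,\epsilon,u)\in\Delta_p,\ \delta<\delta_N\}.$$
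By (C2), $Z$ is a finite union of sets of order type less than $\delta_N$. Since $\delta_N$ is an indecomposable ordinal, $\ot(Z)<\delta_N$. Let $G$ be $\cP_\sigma$-generic with $p|_\sigma\in G$. By (G1) at $\sigma$, $N[G]\cap V=N$.

\begin{claim}
There is $p'\in D\cap N$ such that $p'|_\sigma\in G$ and $\dom(F_{p'})\setminus\sigma$ is disjoint from $Z$.
\end{claim}

\begin{proof}
Let $D'=\{s\in D:s|_\sigma\in G\}$, and write $t(s)=\dom(F_s)\setminus\sigma$. Then $p\in D'\in N[G]$. If $t(p)=\emptyset$, elementarity gives $p'\in D'\cap N$ with $t(p')=\emptyset$.

Otherwise $t(p)$ is a nonempty subset of $[\bar\beta,\beta)$. In that case $N[G]\cap\beta$ is bounded in $\beta$, so $\beta$ has uncountable cofinality in $V[G]$. For every $\gamma\in N[G]\cap\beta$ there is $s\in D'$ such that $t(s)$ is nonempty and lies above $\gamma$, namely $s=p$. By elementarity the same is true for every $\gamma<\beta$. Hence $N[G]$ contains a sequence $(s_i:i<\omega_1)$ of members of $D'$ such that the sets $t(s_i)$ are nonempty and $\max t(s_i)<\min t(s_j)$ for $i<j$. As $\ot(Z)<\delta_N$, there is $i<\delta_N$ with $t(s_i)\cap Z=\emptyset$. Then $p'=s_i$ is in $N[G]\cap V=N$.
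\end{proof}

Fix such a $p'$, and let $r\in G$ extend $p|_\sigma$ and $p'|_\sigma$. Back in $V$, Lemma \ref{extension} applies to $\sigma$, the condition $r\wedge p'$, the set $\Sigma=\Delta_p$, and $N$. Indeed, (1) holds as $r\leq p|_\sigma$, (2) is our assumption on $p$, (3) holds as $p'\in N$, and (4) is the claim. We get $q\leq r\wedge p'$ such that $\Delta_q$ covers $\Delta_p$.

Since $F_p\restr\bar\beta=F_p\restr\sigma$, we have $q|_{\bar\beta}\leq p|_{\bar\beta}$. Since $p'\in N$, the domain of $F_{p'}$ and the domains of the promises in $\Delta_{p'}$ are subsets of $N\cap\beta$. Thus $p'=p'|_{\bar\beta}$, and so $q|_{\bar\beta}\leq p'$. Therefore $(q|_{\bar\beta})\wedge p$ extends both $p$ and $p'$. This proves (G1).

We turn to (G2). Let $N$ and $N'$ be models for $(J_\beta,\cP_\beta)$ of the same height, and let $p\in\cP_\beta\cap N$. Let $\Sigma$ consist of a $\beta$-promise of $N$ and a $\beta$-promise of $N'$. Every $\epsilon$ occurring in $\Delta_p$ is below $\delta_N$, so $(F_p,\Delta_p\cup\Sigma|_0)$ is a condition extending $p$. Apply Lemma \ref{extension} to this condition, with $\sigma=0$. By (G1), the result is an extension of $p$ which is both $N$-generic and $N'$-generic. The case $N=N'$ shows that $\cP_\beta$ is proper. The general case gives the $\aleph_2$-c.c., exactly as in the proof of Lemma \ref{witness}.
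\end{proof}

\subsection{The forcing axiom}\label{axiom}

Let $\kappa$ be as in Theorem \ref{mainthm}. Since $2^{\aleph_1}<\kappa$, we have $\kappa>\omega_2$. Also $\kappa^{\aleph_1}=\kappa$. Let $\Lambda$ be the set of uncountable cardinals $\lambda$ with $\kappa^\lambda=\kappa$ in $V$. All of them are less than $\kappa$.

A \emph{task} consists of a preorder on some $\lambda\in\Lambda$ together with a $\lambda$-sequence of subsets of $\lambda$. A \emph{solution} is a downward directed subset of $\lambda$ meeting all of these sets. We code a task on $\lambda$ by a subset of $\lambda$.

Split $\{\alpha<\kappa:\cf(\alpha)=\omega_2\}$ into stationary sets $S_{\gamma,i}$, for $\gamma$, $i<\kappa$. We now choose the iterands, in such a way that $\cP_\gamma\in H(\kappa)$ for all $\gamma<\kappa$. Given such a $\cP_\gamma$, there are at most $\kappa$ nice $\cP_\gamma$-names for tasks, by the $\aleph_2$-c.c.\ and the definition of $\Lambda$. List them as $(\tau_{\gamma,i}:i<\kappa)$.
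\begin{itemize}
\item If $\alpha\in S_{\gamma,i}$ and $\gamma\leq\alpha$, then $\dot Q_\alpha$ names a poset in $\Gamma$, on a bounded subset of $\kappa$, which forces that $\tau_{\gamma,i}$ has a solution. If $V[\dot G_\alpha]$ has no such poset, then $\dot Q_\alpha$ names the trivial poset.
\item For all other $\alpha$, $\dot Q_\alpha$ names a copy of Cohen forcing on $\omega$.
\end{itemize}

By the $\aleph_2$-c.c.\ of $\cP_\alpha$, there is $\nu$ with $\omega_2\leq\nu<\kappa$ such that $\dot Q_\alpha$ is forced to be a poset on a subset of $\nu$. By Lemma \ref{witness}, every member of $X(\dot Q_\alpha)$ is an ordinal below $\nu$ or the range of a function from $\omega_1$ to $\nu$. Counting nice names, we may choose $X_\alpha\in H(\kappa)$ of size at most $(|\cP_\alpha|+|\nu|)^{\aleph_1}<\kappa$. Promises are countable objects built from ordinals and members of the sets $X_\alpha$. Hence $\cP_\beta\in H(\kappa)$ for every $\beta<\kappa$, as required.

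Let $\cP=\cP_\kappa$. It is proper and has the $\aleph_2$-c.c.\ by Lemma \ref{good}. Promises have countable domains, so $\cP_\beta=\bigcup_{\alpha<\beta}\cP_\alpha$ whenever $\cf(\beta)>\omega$. In particular $|\cP|=\kappa$, and $\cP$ forces $2^{\aleph_1}\leq\kappa$. By Lemma \ref{addcoord}, new reals appear at $\kappa$ many stages. So $\cP$ forces $2^{\aleph_0}=2^{\aleph_1}=\kappa$. It remains to prove the following.

\begin{lemma}
$\cP$ forces $\MAs$ for every $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Let $G$ be $\cP$-generic, and write $G_\alpha=G\cap\cP_\alpha$. In $V[G]$, let $Q\in\Gamma$ and let $(D_\xi:\xi<\lambda)$ be dense subsets of $Q$. We may assume that $Q$ is a poset on an ordinal with greatest element $0$. Let $h$ be a witness for $Q$.

Choose maximal antichains $A_\xi\subseteq D_\xi$. By the $\aleph_2$-c.c.\ of $Q$, there is $R\subseteq Q$ of size at most $\lambda$ with the following properties.
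\begin{itemize}
\item $R$ includes every $A_\xi$.
\item For all $x$, $y\in R$, $R$ includes a maximal antichain of $Q$ each of whose members either extends both $x$ and $y$ or is incompatible with one of them.
\end{itemize}
The intersection of a $Q$-generic filter with $R$ is then directed and meets every $A_\xi$. Pulling back along a surjection from $\lambda$ onto $R$, we obtain a task $T$ such that $Q$ forces that $T$ has a solution. A solution lying in $V[G]$ would generate a filter on $Q$ meeting every $D_\xi$, so it suffices to find one.

By the $\aleph_2$-c.c.\ of $\cP$ and since $\lambda<\kappa$, there are $\gamma$, $i<\kappa$ such that $T=\tau_{\gamma,i}^{G_\gamma}$. Work in $V$ and fix a large regular $\theta$. Build a continuous increasing chain $(W_\xi:\xi<\kappa)$ of elementary submodels of $H(\theta)$ of size less than $\kappa$ such that
\begin{itemize}
\item $W_0$ contains $\lambda$, $\gamma$, $\tau_{\gamma,i}$, $J_\kappa$, $\cP$, and names for $Q$ and $h$, and
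\item $W_{\xi+1}$ contains $\xi$ and all $\omega_1$-sequences of members of $W_\xi$.
\end{itemize}
This is possible by the hypothesis on $\kappa$. Choose $\alpha\in S_{\gamma,i}$ with $W_\alpha\cap\kappa=\alpha$. As $\cf(\alpha)=\omega_2$, $W_\alpha$ is closed under $\omega_1$-sequences and $W_\alpha\cap\cP=\cP_\alpha$.

Let $M$ be the transitive collapse of $W_\alpha$. The collapse fixes each member of $\cP_\alpha$ and sends $\cP$ to $\cP_\alpha$. So its inverse lifts, in $V[G]$, to an elementary embedding
$$j:M[G_\alpha]\longrightarrow H(\theta)[G].$$
We have $j(T)=T$. Let $j(\bar Q)=Q$ and $j(\bar h)=h$. Since $\cP_\alpha$ has the $\aleph_2$-c.c., $M[G_\alpha]$ is closed under $\omega_1$-sequences in $V[G_\alpha]$.

The map $j$ sends incompatible members of $\bar Q$ to incompatible members of $Q$, so $\bar Q$ has the $\aleph_2$-c.c.\ in $V[G_\alpha]$. Thus $M[G_\alpha]$ and $V[G_\alpha]$ have the same maximal antichains of $\bar Q$. They therefore compute the same set $X(\bar Q)$, and they have the same countable subsets of it. By elementarity $\bar h$ is a witness for $\bar Q$ in $M[G_\alpha]$, and it follows that it is a witness in $V[G_\alpha]$ as well. Moreover, $\bar Q$ forces over $M[G_\alpha]$, and hence over $V[G_\alpha]$, that $T$ has a solution.

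Since $\bar Q$ is a poset on an ordinal below $\kappa$ and $\gamma<\alpha\in S_{\gamma,i}$, the poset $\dot Q_\alpha^{G_\alpha}$ was chosen so as to add a solution of $T$. By Lemma \ref{addcoord}, there is one in $V[G]$.
\end{proof}

\section{Proving Theorem \ref{secondthm}}

Assume $\diamondsuit$. Then $\CH$ holds, and there is a \emph{club-guessing} ladder system $\vec L=(L_\delta:\delta\in\Lim(\omega_1))$. This means that each $L_\delta$ is a cofinal subset of $\delta$ of order type $\omega$, and that every club of $\omega_1$ includes some $L_\delta$.

This property of $\vec L$ is preserved by c.c.c.\ forcing, since every new club includes an old one. It is also preserved by $\sigma$-closed forcing. Indeed, given a name $\dot C$ for a club, build below any condition a decreasing $\omega_1$-sequence of conditions deciding longer and longer initial segments of the enumeration of $\dot C$. The decided points form a club, which includes some $L_\delta$. Then a condition in the sequence forces $L_\delta\subseteq\dot C$.

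For an infinite $E\subseteq\omega$, say that $T\subseteq\Lim(\omega_1)$ \emph{follows $E$} if for every $\delta\in T$ there is $\eta<\delta$ such that
$$|L_\delta\cap\xi|\in E\quad\text{for all }\xi\in T\cap[\eta,\delta).$$
We will add stationary sets following each of $\aleph_2$ many almost disjoint subsets of $\omega$.

\begin{lemma}\label{follow}
Suppose that $\vec L$ is club-guessing and $E\subseteq\omega$ is infinite. Let $S\subseteq\omega_1$ be the set whose characteristic function is added by forcing with $2^{<\omega_1}$. Let $T(S,E)$ be the set of $\delta\in S\cap\Lim(\omega_1)$ for which there is $\eta<\delta$ such that $|L_\delta\cap\xi|\in E$ for all $\xi\in S\cap[\eta,\delta)$. Then $T(S,E)$ follows $E$ and is stationary in the extension.
\end{lemma}

\begin{proof}
Only stationarity needs proof. Let $t$ force that $\dot C$ is a club. Take a continuous $\in$-chain $(M_\xi:\xi<\omega_1)$ of countable elementary submodels of a large $H(\theta)$, with $t$, $\dot C\in M_0$. Choose $\delta$ such that $\delta_{M_\eta}=\eta$ for all $\eta\in L_\delta$. Enumerate $L_\delta$ increasingly as $(\eta_k:k<\omega)$, and $E\setminus\{0\}$ as $(k_j:j<\omega)$.

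Starting with $t_{-1}=t$, we define conditions $t_j\in M_{\eta_{k_j}}$. First extend $t_{j-1}$ by zeros to length $\eta_{k_j-1}+1$. Then extend it further, inside $M_{\eta_{k_j}}$, to a condition $t_j$ forcing some particular ordinal of $(\eta_{k_j-1},\eta_{k_j})$ into $\dot C$. Any point $\xi$ put into $S$ at this step lies in that interval, so $|L_\delta\cap\xi|=k_j\in E$.

The union of the $t_j$ has length $\delta$. Giving it the value $1$ at $\delta$ produces a condition which forces $\delta\in\dot C\cap T(S,E)$.
\end{proof}

The model $U$ is obtained by adding $\aleph_2$ Cohen reals $r_\alpha$ and, for each $\alpha$, a subset of $\omega_1$ with initial segments in $V[r_\alpha]$. We use the familiar analysis of forcings of Mitchell's type by means of terms (see \cite{Abraham}).

Let $\mathbb T$ consist of the nice names, for the forcing adding one Cohen real, for members of $2^{<\omega_1}$. Put $\tau'\leq\tau$ if every condition forces $\tau\subseteq\tau'$. Then $\mathbb T$ is $\sigma$-closed, and it has size $\aleph_1$ by $\CH$. The countable-support product of $\omega_2$ copies of $\mathbb T$ is thus $\sigma$-closed and has the $\aleph_2$-c.c. Let $K=(K_\alpha:\alpha<\omega_2)$ be generic for this product. Let $\vec r=(r_\alpha:\alpha<\omega_2)$ be a sequence of members of $2^\omega$ generic over $V[K]$ for the finite-support product of Cohen forcing. Let $S_\alpha$ be the set with characteristic function $\bigcup\{\tau^{r_\alpha}:\tau\in K_\alpha\}$, and put
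$$U=V[\vec r,(S_\alpha:\alpha<\omega_2)].$$
This is an intermediate model between $V$ and $V[K][\vec r]$, so it is a cardinal-preserving generic extension of $V$.

Fix a one-to-one enumeration $(s_k:k<\omega)$ of $2^{<\omega}$. In $U$, let
$$E_\alpha=\{k\,:\,s_k\subseteq r_\alpha\}\qquad\text{and}\qquad T_\alpha=T(S_\alpha,E_\alpha).$$

\begin{lemma}\label{stationary}
Each $T_\alpha$ is stationary in $U$.
\end{lemma}

\begin{proof}
Let $K'$ and $\vec r\,'$ be obtained from $K$ and $\vec r$ by omitting coordinate $\alpha$, and put $W=V[K'][r_\alpha]$. Then $\vec L$ is club-guessing in $W$. A member of $(2^{<\omega_1})^W$ has a countable Cohen name in $V[K']$, and such a name lies in $V$. So $\tau\mapsto\tau^{r_\alpha}$ maps $\mathbb T$ onto $(2^{<\omega_1})^W$.

This map is a projection. To see this, suppose $\rho^{r_\alpha}\supseteq\tau^{r_\alpha}$. Let $\tau'$ name $\rho$ if $\rho\supseteq\tau$, and $\tau$ otherwise. Then $\tau'\leq\tau$ and $(\tau')^{r_\alpha}=\rho^{r_\alpha}$.

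As $K_\alpha$ is generic over $W$, it follows that $S_\alpha$ is generic over $W$ for $(2^{<\omega_1})^W$. By Lemma \ref{follow}, $T_\alpha$ is stationary in $W[S_\alpha]$. The sequence $\vec r\,'$ is generic over $V[K][r_\alpha]$, and hence over $W[S_\alpha]$, for a c.c.c.\ forcing. So $T_\alpha$ is stationary in $W[S_\alpha][\vec r\,']$, and this model includes $U$.
\end{proof}

The next lemma completes the proof of Theorem \ref{secondthm}.

\begin{lemma}
Let $U'$ be an extension of $U$ preserving $\omega_2$ and the stationary subsets of $\omega_1$. Then $\mho_n$ holds in $U'$ for every $n\geq2$.
\end{lemma}

\begin{proof}
Work in $U'$ and fix $n$. For $m<\omega$, a function $\pi:2^m\to n$, and $\xi<\delta\in\Lim(\omega_1)$, put
$$f^\pi_\delta(\xi)=\pi(s_{|L_\delta\cap\xi|}\restr m)$$
if $s_{|L_\delta\cap\xi|}$ has length at least $m$, and $f^\pi_\delta(\xi)=0$ otherwise. The map $\xi\mapsto|L_\delta\cap\xi|$ is locally constant on $\delta$, so $f^\pi_\delta$ is continuous.

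Suppose that $\mho_n$ fails. For each $\pi$, choose a club showing that $(f^\pi_\delta:\delta\in\Lim(\omega_1))$ does not witness $\mho_n$. Let $C$ be the intersection of these countably many clubs.

By Lemma \ref{stationary}, for every $\alpha<\omega_2$ some member of $T_\alpha$ is a limit point of $T_\alpha\cap C$. Since $\omega_2$ is preserved, a single $\delta$ has this property for $n$ distinct ordinals $\alpha_0,\dots,\alpha_{n-1}$. Choose $m$ such that the sequences $r_{\alpha_j}\restr m$ are distinct, and choose $\pi:2^m\to n$ with $\pi(r_{\alpha_j}\restr m)=j$ for all $j<n$.

Fix $j<n$. As $\xi$ tends to $\delta$ within $T_{\alpha_j}\cap C$, the numbers $|L_\delta\cap\xi|$ tend to infinity and eventually belong to $E_{\alpha_j}$. So $s_{|L_\delta\cap\xi|}$ is eventually an initial segment of $r_{\alpha_j}$ of length at least $m$, and then $f^\pi_\delta(\xi)=j$. Thus $f^\pi_\delta$ takes each value $j<n$ on an unbounded subset of $C\cap\delta$. This contradicts the choice of the club for $\pi$.
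\end{proof}

\end{document}
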